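\documentclass{article}

\title{Voting with Approximate Clones:\\ The Spoiler Effect Cannot Be Avoided by Symmetric or Condorcet Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\crefname{observation}{Observation}{Observations}
\Crefname{observation}{Observation}{Observations}

\newcommand{\tie}{\mathrm{tie}}
\newcommand{\viol}{\mathrm{viol}}

\begin{document}
\maketitle

\begin{abstract}
We study single-winner elections in which two candidates are \emph{approximate clones}, that is, almost every voter ranks them next to each other. A voting rule is weakly independent of approximate clones if at least one of the two can always withdraw without affecting the result. Delemazure (2026) showed that IRV, Ranked Pairs and Schulze fail this axiom with four candidates, and asked whether any sensible rule satisfies it. We show that the answer is negative under both usual readings of ``sensible'', however close the clones are required to be.

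First, every Condorcet-consistent rule fails the axiom, even without anonymity or neutrality. Second, every anonymous and neutral rule that rarely ties between two candidates fails it on a positive fraction of all elections with three or four candidates. We also construct rules showing that, for four candidates, neither anonymity nor neutrality can be dropped from the second result.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A town of 400 voters is about to elect its mayor. Hana and Hugo run for the Hill Party, and Rita and Remy run for the River Party. Nearly everybody first picks a party and only then compares its two candidates. Four voters do not think along party lines. The ballots are as follows:
\begin{align*}
99&:\ \text{Hana}\succ\text{Hugo}\succ\text{Rita}\succ\text{Remy} &
1&:\ \text{Hana}\succ\text{Rita}\succ\text{Hugo}\succ\text{Remy}\\
99&:\ \text{Rita}\succ\text{Remy}\succ\text{Hugo}\succ\text{Hana} &
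1&:\ \text{Rita}\succ\text{Hugo}\succ\text{Remy}\succ\text{Hana}\\
99&:\ \text{Hugo}\succ\text{Hana}\succ\text{Remy}\succ\text{Rita} &
1&:\ \text{Hugo}\succ\text{Remy}\succ\text{Hana}\succ\text{Rita}\\
99&:\ \text{Remy}\succ\text{Rita}\succ\text{Hana}\succ\text{Hugo} &
1&:\ \text{Remy}\succ\text{Hana}\succ\text{Rita}\succ\text{Hugo}
\end{align*}

The town council has been careful to adopt a voting rule that is independent of clones. Because of the four unusual ballots, however, nobody here is a clone of anybody. The council would settle for a modest guarantee: each party should have at least one candidate whose withdrawal would not change the winning party.

Its clerk soon finds a problem. The ballots are unchanged if Hana is renamed Rita, Rita is renamed Hugo, Hugo is renamed Remy and Remy is renamed Hana. So a rule that treats all voters and candidates equally reacts to all four possible withdrawals in the same way. If it names a winning party at all, then either the party that keeps two candidates always wins, or the party that keeps one always wins. In both cases, whoever wins the full election, one of the parties finds that the withdrawal of \emph{either} of its candidates changes the result.

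Some councillors are not worried. Such a perfect tie will never happen, they say, and a well-designed rule could behave properly in almost all other elections. Others propose to give up equal treatment, for example by resolving majority cycles in alphabetical order. The clerk cannot say whether either group is right.

\subsection{Our Contribution}

The guarantee that the council wants is the \emph{weak independence of approximate clones} of \citet{delemazure}. He proved that IRV, Ranked Pairs and Schulze violate it with four candidates, no matter how small the fraction $\alpha>0$ of voters who are allowed to separate the clones. He left open whether some other sensible rule satisfies it for some $\alpha>0$. We answer this question.

In \Cref{sec:condorcet} we show that no Condorcet-consistent rule satisfies the axiom (\Cref{thm:condorcet}). The rule may treat voters and candidates unequally in any way, and 26 separating voters are enough in an arbitrarily large electorate.

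In \Cref{sec:symmetric} we consider all anonymous and neutral rules. We show that each of them either ties on a positive fraction of two-candidate elections, or violates the axiom on a positive fraction of elections with three or four candidates (\Cref{thm:symmetric}). The fraction depends only on $\alpha$. We do not assume Pareto efficiency, monotonicity or continuity. If the rule rarely ties, the violations persist among elections in which no tie occurs, so no tie-breaking scheme removes them (\Cref{cor:ties}).

In \Cref{sec:rules} we show that these assumptions are needed. For up to four candidates and $\alpha\le 1/25$, we construct a resolute rule that satisfies the axiom and follows the majority between two candidates. It can be made anonymous, or neutral (\Cref{thm:rule}). We do not determine whether such asymmetric, non-Condorcet rules exist for five or more candidates. This case is discussed in \Cref{sec:conclusion}.

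\subsection{Related Work}

Some dependence on losing candidates is unavoidable, by the theorems of \citet{arrow} and \citet{dutta}. \citet{tideman} proposed to exclude it only for clones. His axiom is satisfied by IRV and, with suitable tie-breaking, by Ranked Pairs, as well as by the rule of \citet{schulze}. \citet{holliday} showed that it is incompatible with the combination of Condorcet consistency, positive involvement and resolvability.

The closest work to ours is that of \citet{delemazure}, from which we take all our notions concerning approximate clones. He showed that the \emph{strong} version of the axiom, where either clone may be removed, fails for every rule that follows the majority between two candidates. This motivated the weak version. For the weak version, his negative results concern the three rules named above. He also proved that with three candidates, in elections with a unique winner, Ranked Pairs and Schulze satisfy it for every $\alpha$, and IRV does so for $\alpha\le1/3$. The problem of finding approximate clones in elections was studied by \citet{janeczko}. Robustness to near-duplicates has also been obtained in models where the alternatives come with a metric \citep{procaccia,berriaud}. In our model the rule sees only the ballots.

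\Cref{thm:symmetric} is a quantitative impossibility theorem in the spirit of \citet{kalai} and \citet{friedgut}, although we count anonymous elections and use different tools. We use Ramsey's theorem to make an arbitrary function depend only on the order of its arguments, a standard technique in lower bounds \citep{moran}. The cycle of coalitions in the proof of \Cref{thm:condorcet} is the well-known odd cycle of cyclic intervals in a Kneser graph.

\section{Preliminaries}\label{sec:preliminaries}

An \emph{election} $E$ consists of a finite set $C$ of candidates and $n$ voters, each with a strict ranking of $C$. Candidates come from a fixed pool with at least four names. We write $E-x$ for the election obtained by deleting $x$ from all rankings, and we call the result of deleting any candidates a \emph{restriction} of $E$. A \emph{voting rule} $f$ assigns to each election a nonempty set $f(E)\subseteq C$ of winners. An election is \emph{tied} if $|f(E)|>1$, and $f$ is \emph{resolute} if no election is tied.

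\subsection{Classical Axioms}

\begin{description}
\item[Anonymity.] Permuting the voters does not change the winners.
\item[Neutrality.] Renaming the candidates renames the winners accordingly.
\item[Condorcet consistency.] If a candidate is preferred to each other candidate by more than $n/2$ voters, then this candidate is the only winner. If this is required only for elections with two candidates, we say that the rule \emph{follows the majority on pairs}.
\end{description}

\subsection{Approximate Clones}

A voter \emph{separates} candidates $x$ and $y$ if he or she ranks some other candidate between them. The next two definitions are due to \citet{delemazure}, who calls the first notion $\alpha$-deletion clones.

\begin{definition}[$\alpha$-clones]
Candidates $x\ne y$ are \emph{$\alpha$-clones} in $E$ if at most $\alpha n$ voters separate them.
\end{definition}

\begin{definition}[Weak independence of $\alpha$-clones]
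Removing $z\in\{x,y\}$ from $E$ is \emph{harmless} for the pair $\{x,y\}$ if
\begin{enumerate}
\item $f(E)\setminus\{x,y\}=f(E-z)\setminus\{x,y\}$, and
\item $f(E)$ meets $\{x,y\}$ if and only if $f(E-z)$ does.
\end{enumerate}
An election is an \emph{$\alpha$-violation} if it has a pair of $\alpha$-clones for which neither removal is harmless. A rule is \emph{weakly independent of $\alpha$-clones} if it has no $\alpha$-violations.
\end{definition}

Delemazure also considers \emph{$\beta$-swap clones}, which can be made adjacent in all rankings by at most $\beta n$ swaps of neighboring candidates. These are always $\beta$-clones, and with at most four candidates all $\alpha$-clones are $2\alpha$-swap clones. Our negative results therefore hold for every $\beta>0$, and our positive result holds for $\beta\le1/25$.

The following facts are immediate from the definition.

\begin{observation}\label{obs:basic}
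Let $x,y$ be $\alpha$-clones in an election $E$ that is not an $\alpha$-violation.
\begin{enumerate}
\item[(a)] If $f(E-x)$ and $f(E-y)$ are both disjoint from $\{x,y\}$, then so is $f(E)$.
\item[(b)] If $f(E-x)$ and $f(E-y)$ are both contained in $\{x,y\}$, then so is $f(E)$.
\item[(c)] If the candidates are $x,y,z$, and neither $E-x$ nor $E-y$ is tied, then $f(E)=\{z\}$ or $f(E)\subseteq\{x,y\}$.
\end{enumerate}
\end{observation}

\section{Impossibility Results}\label{sec:impossibility}

Both of our impossibility results rest on the situation found by the clerk.

\begin{lemma}\label{lem:cross}
Let $E$ be an election with four candidates, split into two pairs of $\alpha$-clones $X$ and $Y$. Then $E$ is an $\alpha$-violation in each of the following cases:
\begin{enumerate}
\item[(i)] $f(E-y)\subseteq X$ for both $y\in Y$, and $f(E-x)\subseteq Y$ for both $x\in X$;
\item[(ii)] $f(E-y)\subseteq Y$ for both $y\in Y$, and $f(E-x)\subseteq X$ for both $x\in X$.
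\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $E$ is not an $\alpha$-violation. In case (i), \Cref{obs:basic}(a) shows that $f(E)$ is disjoint from both $X$ and $Y$. In case (ii), \Cref{obs:basic}(b) shows that it is contained in both. Either way $f(E)$ is empty, a contradiction.
\end{proof}

In the introduction, the hypothesis of \Cref{lem:cross} came from a symmetry of the election. In the rest of this section we obtain it without such a symmetry.

\subsection{Condorcet-Consistent Rules}\label{sec:condorcet}

A Condorcet-consistent rule has a choice in a three-candidate election only when there is no Condorcet winner. We show that it cannot resolve majority cycles consistently.

\begin{theorem}\label{thm:condorcet}
Let $0<\alpha\le1$, and let $n\ge 26/\alpha$ be odd. Every Condorcet-consistent rule has an $\alpha$-violation with $n$ voters and three or four candidates.
\end{theorem}

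\begin{proof}
Suppose that $f$ has no such violation. Fix a set $C$ of four candidates and write $n=24+(2k+1)$, where $k\ge1$. We call 24 of the voters \emph{auxiliary} and assign them the 24 rankings of $C$, one each. In a three-candidate election they report the restrictions of these rankings, so they cancel out in every majority comparison. The other $2k+1$ voters are the \emph{main} voters.

A \emph{duel} is a triple $(a,b,S)$, where $a,b\in C$ are distinct and $S$ is a set of $k+1$ main voters. An \emph{extension} of this duel \emph{by} a third candidate $c$ is an election on $\{a,b,c\}$ in which:
\begin{itemize}
\item the auxiliary voters vote as described above;
\item the main voters who prefer $a$ to $b$ are exactly those in $S$;
\item majorities prefer $a$ to $b$, $b$ to $c$, and $c$ to $a$.
\end{itemize}
It is a \emph{left extension} if at most one main voter separates $c$ and $a$. It is a \emph{right extension} if at most one main voter separates $c$ and $b$. In either case the two candidates are $\alpha$-clones. By \Cref{obs:basic}(c), the winning set of a left extension is $\{b\}$ or a subset of $\{a,c\}$, and that of a right extension is $\{a\}$ or a subset of $\{b,c\}$.

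\medskip\noindent\emph{Step 1: One election that extends three duels.}
Take distinct candidates $p,o,q$, a set $A$ of $k+1$ main voters, and distinct $u,v\in A$. Let $\bar A$ be the set of the other $k$ main voters. Define the election $L$ by the following ballots of the main voters:
\[
v:\ p\succ o\succ q,\qquad u:\ q\succ p\succ o,\qquad
A\setminus\{u,v\}:\ p\succ q\succ o,\qquad \bar A:\ o\succ q\succ p.
\]
Among the main voters, only $v$ separates $p$ and $q$, and only $u$ separates $q$ and $o$. Hence $L$ is
\begin{itemize}
\item both a left and a right extension of $(p,o,A)$,
\item a right extension of $(o,q,\bar A\cup\{v\})$,
\item a left extension of $(q,p,\bar A\cup\{u\})$.
\end{itemize}

\medskip\noindent\emph{Step 2: Every duel has one of two types.}
Fix a duel $(a,b,S)$ and let $C=\{a,b,c,d\}$. Call a candidate $z\in\{c,d\}$ \emph{upsetting} if all left extensions by $z$ have winning set $\{b\}$. Call $z$ \emph{upholding} if all right extensions by $z$ have winning set $\{a\}$. By Step 1 some extension by $z$ is both left and right, so $z$ is never both upsetting and upholding.

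We claim that if $c$ is not upsetting, then $d$ is upholding. Otherwise there are a left extension $R$ by $c$ with $f(R)\subseteq X=\{a,c\}$ and a right extension $R'$ by $d$ with $f(R')\subseteq Y=\{b,d\}$. We merge them into an election $E$ on $C$.

Consider a main voter who separates neither $X$ in $R$ nor $Y$ in $R'$. In $E$, this voter ranks $X$ as a block, ordered as in $R$, and $Y$ as a block, ordered as in $R'$. The block $X$ comes first if and only if the voter belongs to $S$. Each of the at most two remaining main voters gets any ranking that restricts to his or her ballots in $R$ and $R'$. Such a ranking exists because these ballots agree on $a$ and $b$. The auxiliary voters keep their rankings, except that two of the six who rank $d$ immediately above $c$ swap these two candidates.

We have $E-d=R$ and $E-c=R'$. At most 26 voters separate $X$ or $Y$, so both are pairs of $\alpha$-clones. At least $k-1$ main voters and 14 auxiliary voters prefer $c$ to $d$, and $k+13>n/2$. Since $c$ also beats $a$, we get $f(E-b)=\{c\}$. Since $b$ beats both $c$ and $d$, we get $f(E-a)=\{b\}$. Thus $E$ is an $\alpha$-violation by \Cref{lem:cross}(i), which proves the claim.

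The claim also holds with $c$ and $d$ exchanged. So if one of them, say $c$, is not upsetting, then $d$ is upholding, hence $d$ is not upsetting, hence $c$ is upholding. Therefore either both $c$ and $d$ are upsetting, and we call the duel \emph{upset}, or both are upholding, and we call it \emph{upheld}.

\medskip\noindent\emph{Step 3: The types alternate along an odd cycle.}
Let $a,b,c$ be distinct, and let $S,S'$ be sets of $k+1$ main voters with exactly one common voter. We show that the duels $(a,b,S)$ and $(b,c,S')$ have different types.

Suppose that both are upheld. Take $L$ with $(p,o,q)=(a,b,c)$, $A=S$ and $v$ the common voter, so that $S'=\bar A\cup\{v\}$. Then $L$ is a right extension of both duels, so $\{a\}=f(L)=\{b\}$, a contradiction.

Suppose that both are upset. Take $L$ with $(q,p,o)=(a,b,c)$, $A=S'$ and $u$ the common voter, so that $S=\bar A\cup\{u\}$. Then $L$ is a left extension of both duels, so $\{b\}=f(L)=\{c\}$, again a contradiction.

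Finally, identify the main voters with the residues modulo $2k+1$ and put $S_i=\{ik,ik+1,\dots,ik+k\}$. The sets $S_i$ and $S_{i+1}$ share exactly one voter. Let $c_0,c_1,c_2,\dots$ cycle through three fixed candidates. The duels $(c_i,c_{i+1},S_i)$ alternate in type, yet their sequence repeats after $3(2k+1)$ steps. This number is odd, a contradiction.
\end{proof}

\subsection{Anonymous and Neutral Rules}\label{sec:symmetric}

We now drop Condorcet consistency and ask how often a symmetric rule must fail. For an anonymous rule, an election on $m$ fixed candidates can be viewed as a vector of $m!$ nonnegative integers with sum $n$, counting the voters with each ranking. The number of these \emph{anonymous elections} lies between $n^{m!-1}/(m!-1)!$ and $(n+1)^{m!-1}$. Let $\tie_m(n)$ be the fraction of them that are tied, and let $\viol_m(n)$ be the fraction that are $\alpha$-violations. These are probabilities in the Impartial Anonymous Culture model \citep{gehrlein}.

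\begin{theorem}\label{thm:symmetric}
For every $\alpha>0$ there are $c>0$ and $n_0$ such that every anonymous and neutral rule satisfies
\[
\tie_2(n)+\viol_3(n)+\viol_4(n)\ \ge\ c\qquad\text{for all } n\ge n_0 .
\]
\end{theorem}

The difficulty is that in a typical election the six majority margins are distinct, and the rule may use them to treat the two pairs of clones differently. We therefore sample many margins and use Ramsey's theorem to find six of them of which the rule sees only the relative order. We then arrange those six so that both pairs of clones see the same order.

We need two tools. The first is the theorem of \citet{ramsey}: for every $r$ there is $\ell$ such that every coloring of the three-element subsets of $\{1,\dots,\ell\}$ with $r$ colors has a six-element set whose three-element subsets all have the same color.

The second tool glues elections together, and is proved in \Cref{app:gluing}. Distances between vectors are measured in the maximum norm. A distribution over rankings is restricted to fewer candidates in the same way as an election.

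\begin{lemma}\label{lem:gluing}
There is a constant $K\ge1$ with the following property. Let $|C|=m\in\{3,4\}$, let $\eta n\ge1$, and let $\mu$ be a distribution that gives probability at least $K\eta$ to every ranking of $C$. For each $(m-1)$-element subset of $C$, take an anonymous $n$-voter election within distance $\eta n$ of the corresponding restriction of $n\mu$. Suppose that these elections agree on their common restrictions.

Then they are the restrictions of at least $(\eta n)^{r_m}$ anonymous elections on $C$ that lie within distance $K\eta n$ of $n\mu$. Here $r_3=2$ and $r_4=9$.
\end{lemma}

\begin{proof}[Proof of \Cref{thm:symmetric}]
We may assume that $\alpha\le1$. Put
\[
\delta=\alpha/2,\qquad \varepsilon=\frac{\delta}{48K^2},\qquad N=\lceil1/\varepsilon\rceil,\qquad T=\{0,\tfrac1N,\dots,1\},
\]
and let $n\ge n_0=1/\varepsilon$. Let $\ell$ be given by Ramsey's theorem for $2^{12(N+1)}$ colors. We call $1,\dots,\ell$ the \emph{labels}.

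\medskip\noindent\emph{Step 1: Two families of distributions.}
For $t\in[0,1]$, define a distribution $\mu_t$ over the rankings of three candidates $p,q,o$. With probability $\delta$, draw a uniformly random ranking. Otherwise, draw each of $p\succ q\succ o$ and $o\succ q\succ p$ with probability $t/2$, and each of $q\succ p\succ o$ and $o\succ p\succ q$ with probability $(1-t)/2$. Every pair of candidates is split evenly under $\mu_t$.

Define also a distribution $\nu_t$ over the rankings of $X=\{x_1,x_2\}$ and $Y=\{y_1,y_2\}$. With probability $\delta$, draw a uniformly random ranking. Otherwise, rank $X$ and $Y$ as blocks in a uniformly random order. Independently in each block, place the second member ($x_2$ or $y_2$) next to the other block with probability $t$.

For $y\in Y$, the restriction of $\nu_t$ to $\{x_1,x_2,y\}$ is $\mu_t$ with $(p,q,o)=(x_1,x_2,y)$. Equivalently, it is $\mu_{1-t}$ with $(p,q,o)=(x_2,x_1,y)$. The same holds with the roles of $X$ and $Y$ exchanged.

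\medskip\noindent\emph{Step 2: A random family of elections.}
For each label $i$, independently draw a uniformly random integer $w_i$ with $|w_i-n/2|\le\varepsilon n$. Consider the two-candidate election with $w_i$ voters on one side and $n-w_i$ on the other. If it is tied, call the label \emph{tied} and put $v_i=w_i$. Otherwise let $v_i\in\{w_i,n-w_i\}$ be the number of voters who prefer the winner. The numbers $v_i$ are independent, and each takes any given value with probability at most $2/(\varepsilon n)$.

We write $a\xrightarrow{i}b$ to say that exactly $v_i$ voters prefer $a$ to $b$. If $i$ is not tied, then anonymity and neutrality imply that $a$ is the only winner of the restriction to $\{a,b\}$.

For all distinct labels $i,j,d$, signs $s\in\{+,-\}$ and $t\in T$, we draw an election $Q(i,j,d,s,t)$ on $\{p,q,o\}$. It is uniform among the anonymous elections within distance $K\varepsilon n$ of $n\mu_t$ in which
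\[
p\xrightarrow{i}o,\qquad o\xrightarrow{j}q,\qquad\text{and}\qquad
\begin{cases}p\xrightarrow{d}q&\text{if } s=+,\\[2pt] q\xrightarrow{d}p&\text{if } s=-.\end{cases}
\]
By \Cref{lem:gluing} with $\eta=\varepsilon$, there are at least $(\varepsilon n)^2$ choices. Given the numbers $v_i$, these draws are independent, with one exception:
\begin{equation}\label{eq:copy}
Q(d,i,j,-,0)\ \text{ is }\ Q(i,j,d,-,1)\ \text{ renamed by }\ q\mapsto p,\ \ p\mapsto o,\ \ o\mapsto q .
\end{equation}
This renaming turns $\mu_1$ into $\mu_0$ and gives the three required comparisons, so the copy has the correct distribution. In each election $Q$, at most $(\delta+6K\varepsilon)n\le\alpha n$ voters separate $p$ and $q$. If $t=1$, the same bound holds for $q$ and $o$.

Next, take six distinct labels $i_1,i_2,i_3,i_4,d,d'$ and numbers $t,t'\in T$ with $|t+t'-1|\le1/N$. For each such choice we draw an election $P$ on $X\cup Y$ with the following restrictions:
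\begin{center}
\begin{tabular}{lll}
\toprule
Restriction & Roles of $(p,o,q)$ & Renamed copy of\\
\midrule
$P-y_2$ & $(x_1,y_1,x_2)$ & $Q(i_1,i_2,d,-,t)$\\
$P-y_1$ & $(x_2,y_2,x_1)$ & $Q(i_3,i_4,d,+,t')$\\
$P-x_1$ & $(y_1,x_2,y_2)$ & $Q(i_2,i_3,d',-,t)$\\
$P-x_2$ & $(y_2,x_1,y_1)$ & $Q(i_4,i_1,d',+,t')$\\
\bottomrule
\end{tabular}
\end{center}
These four elections agree on pairs of candidates, since all of them are consistent with
\[
x_1\xrightarrow{i_1}y_1\xrightarrow{i_2}x_2\xrightarrow{i_3}y_2\xrightarrow{i_4}x_1,
\qquad x_2\xrightarrow{d}x_1,\qquad y_2\xrightarrow{d'}y_1 .
\]
Each of them is within distance $K\varepsilon n+n/(2N)\le2K\varepsilon n$ of the corresponding restriction of $n\nu_t$. Moreover, $\nu_t$ gives every ranking probability at least $\delta/24=2K^2\varepsilon$. By \Cref{lem:gluing} with $\eta=2K\varepsilon$, at least $(\varepsilon n)^9$ anonymous elections within distance $2K^2\varepsilon n$ of $n\nu_t$ have these restrictions. We draw $P$ uniformly among all such elections. At most $(\delta+48K^2\varepsilon)n=\alpha n$ voters separate $X$ in $P$, and the same holds for $Y$.

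\medskip\noindent\emph{Step 3: Avoiding ties and violations.}
Each $Q$ equals a given election with probability at most $(2/(\varepsilon n))^3(\varepsilon n)^{-2}=8(\varepsilon n)^{-5}$.

The four elections $Q$ used in one $P$ have different sets of labels, so they are independent given the numbers $v_i$. Since $P$ determines its six numbers $v_i$ and its four restrictions, it equals a given election with probability at most
\[
(2/(\varepsilon n))^6\,(\varepsilon n)^{-8}\,(\varepsilon n)^{-9}=64(\varepsilon n)^{-23}.
\]
It follows that a label is tied with probability at most $(2/\varepsilon)\tie_2(n)$, a $Q$ is an $\alpha$-violation with probability at most $8(2/\varepsilon)^5\viol_3(n)$, and a $P$ is one with probability at most $64(2/\varepsilon)^{23}\viol_4(n)$.

Let $M$ be the total number of labels and sampled elections. It depends only on $\alpha$. Put $c=1/(64M(2/\varepsilon)^{23})$, and suppose that $\tie_2(n)+\viol_3(n)+\viol_4(n)<c$. By the union bound, we can fix an outcome of all the draws in which no label is tied and no sampled election is an $\alpha$-violation. We now derive a contradiction.

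\medskip\noindent\emph{Step 4: Only the order of the labels matters.}
By \Cref{obs:basic}(c), each $Q$ satisfies either $f(Q)\subseteq\{p,q\}$ or $f(Q)=\{o\}$. Put $\chi(Q)=1$ in the first case and $\chi(Q)=0$ in the second. Color each three-element set of labels by the list of values of $\chi$ for its six orderings, both signs and all $t\in T$.

Ramsey's theorem gives six labels, which we renumber $1,\dots,6$ in increasing order, on which $\chi(Q(i,j,d,s,t))$ depends only on $s$, $t$ and the relative order of $i,j,d$. From now on we use only these labels. For $e\in\{\mathrm{high},\mathrm{low}\}$ define
\begin{align*}
D_e(t)&=\chi(Q(i,j,d,-,t))\quad\text{with } i>j,\\
A_e(t)&=\chi(Q(i,j,d,+,t))\quad\text{with } i<j.
\end{align*}
Here $d$ is larger than both $i$ and $j$ if $e=\mathrm{high}$, and smaller than both if $e=\mathrm{low}$.

We claim that
\begin{equation}\label{eq:alternate}
D_e(t)\ne A_e(t')\qquad\text{whenever } t,t'\in T \text{ and } |t+t'-1|\le1/N .
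\end{equation}
To see this, consider the election $P$ with parameters $t,t'$ and with
\[
(i_1,i_2,i_3,i_4,d,d')=\begin{cases}(4,2,1,3,5,6)&\text{if } e=\mathrm{high},\\ (6,4,3,5,1,2)&\text{if } e=\mathrm{low}.\end{cases}
\]
In both cases $i_1>i_2>i_3$ and $i_3<i_4<i_1$. So the first and third elections in the table have $\chi=D_e(t)$, and the second and fourth have $\chi=A_e(t')$. If both values were $1$, then by neutrality $P$ would satisfy \Cref{lem:cross}(i). If both were $0$, it would satisfy \Cref{lem:cross}(ii). As $P$ is not an $\alpha$-violation, \eqref{eq:alternate} follows.

\medskip\noindent\emph{Step 5: The contradiction.}
In an election $Q(i,j,d,+,1)$, the candidates $q$ and $o$ are $\alpha$-clones, and $p$ is the only winner after either of them is removed. By \Cref{obs:basic}(a), $p$ is the only winner of this election. Hence $A_e(1)=1$, and \eqref{eq:alternate} gives $D_e(0)=0$.

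For $t\in T\setminus\{1\}$, both $D_e(t)$ and $D_e(t+1/N)$ differ from $A_e(1-t)$, so they are equal. Thus $D_e(t)=0$ for all $t\in T$ and both values of $e$.

Consider now $R=Q(2,1,3,-,1)$. We have $\chi(R)=D_{\mathrm{high}}(1)=0$, so $f(R)=\{o\}$. By \eqref{eq:copy}, the election $Q(3,2,1,-,0)$ is a copy of $R$ in which $p$ has been renamed $o$. Its value is $D_{\mathrm{low}}(0)=0$, so neutrality gives $f(R)=\{p\}$. This is a contradiction.
\end{proof}

The positive results of \citet{delemazure} are stated for elections with a unique winner. The next corollary shows that this restriction does not help with four candidates.

\begin{corollary}\label{cor:ties}
Let $\alpha>0$, and let $f$ be anonymous and neutral, with $\tie_m(n)\to0$ for $m=2,3,4$. Then for every large $n$ there is $m\in\{3,4\}$ such that at least a $c/3$ fraction of the anonymous $m$-candidate elections $E$ are $\alpha$-violations for which neither $E$ nor any $E-z$ is tied. These elections remain $\alpha$-violations however the ties of $f$ are broken.
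\end{corollary}
\begin{proof}
An anonymous election with $m-1$ candidates is the restriction of at most $(n+1)^{m!-(m-1)!}$ anonymous elections with $m$ candidates. So the fraction of $m$-candidate elections for which some $E-z$ is tied is $O(\tie_{m-1}(n))$, which tends to zero. The first statement now follows from \Cref{thm:symmetric}. The second holds because tie-breaking does not change the outcome of an untied election.
\end{proof}

\section{Voting Rules for Four Candidates}\label{sec:rules}

\Cref{thm:symmetric} needs its assumption on ties, because the rule that returns all candidates has no violations. Constant rules and dictatorships show that it also needs neutrality and anonymity, but these rules ignore the majority. In this section we show that both axioms are still needed if the rule must follow the majority on pairs.

Fix a \emph{priority order} over the candidates. We say that $a$ \emph{defeats} $b$ if more than half of the voters prefer $a$ to $b$, or if exactly half do and $a$ has higher priority. The idea is to hold a runoff between the two candidates who are furthest from being clones, with a small bias that depends on the priorities.

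\begin{definition}[Distant Runoff]
With two candidates, elect the one who defeats the other. With three candidates, let $r$ be the one of highest priority, and let $\gamma=1/11$. The \emph{score} of a pair $e$ is $s(e)+h(e)$, where $s(e)$ is the fraction of voters who separate $e$, and
\[
h(e)=\begin{cases}
2\gamma&\text{if } r\in e \text{ and } r \text{ defeats the other member of } e,\\
-\gamma&\text{if } r\in e \text{ and } r \text{ is defeated by the other member of } e,\\
0&\text{if } r\notin e.
\end{cases}
\]
Select a pair of highest score, breaking ties lexicographically by priority. Elect the member of this pair who defeats the other.
\end{definition}

\begin{example}
Let the priority order be $a,b,c$, and let the votes be
\[
45:\ a\succ b\succ c,\qquad 40:\ c\succ b\succ a,\qquad 15:\ b\succ c\succ a.
\]
Both $b$ and $c$ defeat $a$. The scores of $\{a,c\}$, $\{a,b\}$ and $\{b,c\}$ are $0.85-\gamma$, $0.15-\gamma$ and $0$. The runoff is between $a$ and $c$, and $c$ wins. Note that $b$ is a Condorcet winner here.
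\end{example}

\begin{theorem}\label{thm:rule}
Let $\alpha\le1/25$. Distant Runoff extends to a resolute rule for elections with at most four candidates that follows the majority on pairs and has no $\alpha$-violations. This rule can be chosen to be anonymous. Alternatively, it can be chosen to be neutral.
\end{theorem}

\begin{proof}
With two candidates there are no violations. With three candidates, the three values $s(e)$ sum to $1$. The selected pair therefore has $s(e)\ge1/3-3\gamma>\alpha$, and is not a pair of $\alpha$-clones. So every pair of $\alpha$-clones contains the candidate who is not in the runoff, and removing this candidate does not change the winner.

Now let $E$ have four candidates. We show that some choice of a winner makes one removal harmless for every pair of $\alpha$-clones. The rule elects the candidate of highest priority with this property.

Let $G$ be the graph whose edges are the pairs of $\alpha$-clones. Since $4\alpha<1$, for any set of at most four edges there is a voter who separates none of them. A ranking has only three adjacent pairs, so $G$ is a subgraph of a path. There are three cases.

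\medskip\noindent\emph{Case 1: Some candidate $z$ belongs to all edges.} Elect the winner of $E-z$.

\medskip\noindent\emph{Case 2: $G$ is a path $a,b,c,d$.} At least $(1-3\alpha)n$ voters rank the candidates in this order or its reverse. In both $E-b$ and $E-c$, the pair $\{a,d\}$ has score at least $1-3\alpha-\gamma$, while the other pairs have score at most $3\alpha+2\gamma$. So both elections select $\{a,d\}$ and have the same winner. We elect this candidate. This works because every edge contains $b$ or $c$.

\medskip\noindent\emph{Case 3: $G$ consists of two disjoint edges $X$ and $Y$.} Suppose first that for some $x\in X$ and $y\in Y$, the winners of $E-x$ and $E-y$ both lie in $X$. If we elect the winner of $E-y$, then removing $y$ is harmless for $Y$ and removing $x$ is harmless for $X$. The case where both winners lie in $Y$ is symmetric. It remains to exclude the possibility that both elections $E-x$ are won by one of the pairs $X,Y$, and both elections $E-y$ by the other.

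Call a pair $\{x,y\}$ with $x\in X$ and $y\in Y$ a \emph{cell}. Call the restriction to $Y\cup\{x\}$ \emph{row} $x$, and the restriction to $X\cup\{y\}$ \emph{column} $y$. Clones remain clones in restrictions, so each row and each column selects one of its two cells. In the situation to be excluded, no cell is selected by both a row and a column. Hence the rows select the two cells of one diagonal and the columns select those of the other. One diagonal is won by $X$ and the other by $Y$.

For each row and column, define its \emph{bias} as the value of $h$ on its cell won by $Y$, minus the value of $h$ on its cell won by $X$. By symmetry, assume that the candidate of highest priority among all four is $y_1\in Y$, and let $y_2$ be the other member of $Y$. Then each row has bias $\gamma$ or $2\gamma$, column $y_1$ has bias $3\gamma$, and column $y_2$ has bias at least $-2\gamma$. So the two rows have total bias at least $\gamma$, and so do the two columns.

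Suppose that it is the rows that select the cells won by $X$. For each row, take the value of $s$ on the selected cell minus its value on the other cell. This difference is at least the bias of the row, so the two differences sum to at least $\gamma$. On the other hand, a voter who does not separate $X$ has the same ballot in both rows, up to renaming. Since the rows select different members of $Y$, this voter contributes zero to the sum. Any other voter contributes at most $2/n$. The sum is therefore at most $2\alpha<\gamma$, a contradiction. If it is the columns that select the cells won by $X$, the same argument applies to the columns and to the voters who separate $Y$.

\medskip
With a fixed priority order the rule is anonymous. If we instead use the ranking of the first voter as the priority order, the rule is neutral. The proof is unchanged, because removing a candidate preserves the relative priorities of the others.
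\end{proof}

\Cref{tab:overview} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Requirements & Up to 3 candidates & Up to 4 candidates\\
\midrule
Condorcet-consistent & possible$^*$ & impossible (\Cref{thm:condorcet})\\
Anonymous, neutral, rare ties & possible$^*$ & impossible (\Cref{cor:ties})\\
Anonymous, majority on pairs & possible & possible (\Cref{thm:rule})\\
Neutral, majority on pairs & possible & possible (\Cref{thm:rule})\\
\bottomrule
\end{tabular}
\caption{Weak independence of $\alpha$-clones for $0<\alpha\le1/25$. The starred entries are due to \citet{delemazure} and concern elections with a unique winner.}\label{tab:overview}
\end{table}

\section{Summary and Discussion}\label{sec:conclusion}

We have shown that independence of clones has no robust version for the usual kinds of voting rules. Even if only one of two approximate clones has to be removable, the axiom is incompatible with Condorcet consistency. It is also incompatible with the combination of anonymity, neutrality and rare ties. Neither group of councillors from the introduction is therefore right: the problem is not confined to a vanishing set of elections, and resolving majority cycles asymmetrically does not remove it.

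\subsection{Scope of the Results}

The constant $c$ in \Cref{thm:symmetric} comes from Ramsey's theorem and is extremely small. The theorem shows that violations do not become negligible as the electorate grows, but it does not estimate how often they occur in practice. In particular, all the elections used in our impossibility proofs have close majority comparisons. It would be interesting to find the best possible dependence of $c$ on $\alpha$, and a rule that attains it.

\subsection{Extension: Asymmetric Rules with More Candidates}

The axiom applies to elections of all sizes, so \Cref{thm:condorcet,thm:symmetric} rule out their classes of rules altogether. \Cref{thm:rule}, in contrast, covers only four candidates, and we do not propose its rule for actual use. We do not know whether a rule for arbitrarily many candidates can follow the majority on pairs and be weakly independent of $\alpha$-clones for a fixed $\alpha>0$. By our results, such a rule would have to fail Condorcet consistency, and also anonymity or neutrality.

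\appendix
\section{Gluing Elections: Proof of \Cref{lem:gluing}}\label{app:gluing}

We first allow negative numbers of voters. A \emph{signed election} on $C$ is any integer vector indexed by the rankings of $C$, and restriction is a linear map on such vectors. Let $\Lambda$ be the lattice of families of signed elections, one for each $(m-1)$-element subset of $C$, that agree on their common restrictions. Let $\rho\colon\mathbb Z^{m!}\to\Lambda$ map a signed election to the family of its restrictions.

\medskip\noindent\emph{The map $\rho$ is onto.}
Fix a family in $\Lambda$. Start from a signed election with the correct total number of voters. For a pair $a,b$, take two rankings that differ only by a swap of adjacent $a$ and $b$. Adding one and subtracting the other changes the restriction to $\{a,b\}$ by one vote, and changes neither the total nor the restriction to any other pair. In this way we obtain the correct restrictions to all pairs. This settles the case $m=3$.

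For $m=4$, let $C=\{a,b,c,d\}$, and let $z$ be the remaining error in the restriction to $\{a,b,c\}$. All restrictions of $z$ to pairs are zero. Append $d$ at the bottom of every ranking in $z$. The resulting signed election restricts to $z$ on $\{a,b,c\}$, and to zero on the other three triples. So we can correct the four triples one at a time.

\medskip\noindent\emph{The kernel of $\rho$ has rank $r_m$.}
For $m=3$, a family is determined by the total and by one count for each pair. So $\Lambda$ has rank $4$, and the kernel has rank $6-4=2$. For $m=4$, a family is determined by the total, six pair counts, and, by the previous case, two more parameters for each of the four triples. So $\Lambda$ has rank $1+6+8=15$, and the kernel has rank $24-15=9$.

\medskip\noindent\emph{Counting the elections.}
Since $\Lambda$ is a free abelian group, $\rho$ has a linear right inverse $\sigma\colon\Lambda\to\mathbb Z^{m!}$. Fix $\sigma$ and a basis $b_1,\dots,b_{r_m}$ of the kernel. Both depend only on $m$.

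Let $F$ be the family given in the lemma. Round $n\mu$ to an integer vector $E_0$ with sum $n$, changing each entry by at most $1$. Then $F-\rho(E_0)$ has norm at most $\eta n+4\le5\eta n$. Consider the vectors
\[
E_0+\sigma\bigl(F-\rho(E_0)\bigr)+\sum_{i=1}^{r_m}a_ib_i,
\qquad a_1,\dots,a_{r_m}\in\{0,1,\dots,\lfloor\eta n\rfloor\}.
\]
There are at least $(\eta n)^{r_m}$ of them, and each has the family of restrictions $F$. Since $\eta n\ge1$, all of them lie within distance $K\eta n$ of $n\mu$, for a constant $K\ge1$ that depends only on $\sigma$ and the basis. We take the larger of the constants for $m=3$ and $m=4$. Every entry of $n\mu$ is at least $K\eta n$, so these vectors are nonnegative and hence are anonymous elections. \qed

\end{document}
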